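# Nonfactorizable dimension-seven contributions to the D and B meson lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dimension-seven four-quark operators that enter heavy meson lifetimes have so far been estimated by vacuum insertion, which sets their colour-octet matrix elements to zero. We calculate these matrix elements from sum rules in heavy quark effective theory (HQET), including the three-loop perturbative term and the condensates through dimension five. The main step is a closed formula for the three-loop correlator with the two weak currents separated in time. It contains every power of the spectator energy, and its lowest term gives back the known dimension-six result. In units of the singlet value, the octet $V-A$ matrix element is $-0.045\pm0.03$ at $1.5$ GeV. With leading-order coefficients it adds about $0.3\ {\rm ps}^{-1}$ to the $D^+$ width and about $-0.008$ to $\tau(B^+)/\tau(B_d)$. These two shifts are estimates, because the finite one-loop matching to full QCD is not included.

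## 1. Introduction

Lifetime differences of heavy mesons come from Pauli interference and weak annihilation. Chernyak [1] stressed two features of these effects:

- Colour-octet operators have small matrix elements but large coefficients.
- The spectator momentum, formally a $1/M$ correction, strongly reduces the phase space for Pauli interference.

He did not calculate the combination of the two. His Eq. (211) assigns to the octet operator the phase-space reduction found for the singlet, and the effect of the spectator momentum on renormalization is left out.

The dimension-six terms are now much better known. Their coefficients have reached next-to-next-to-leading order [2]. Their matrix elements follow from condensate terms [1,3], from three-loop sum rules [4–6] built on [7], and from the lattice [8].

The spectator momentum enters through dimension-seven operators [9]. Liu [10,11] has recently obtained their coefficients at next-to-leading order (NLO). Their matrix elements are still taken from vacuum insertion, and [10,11] list the $O(\alpha_s)$ matrix elements as missing. This matters because the octet coefficient of the main operator is 6 times the singlet one in $D^+$ decay and 24 times in $B^+$ decay.

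Here we supply these matrix elements in the static limit. The paper is arranged as follows:

2) General formulae
3) The correlator as an interaction of two currents
4) Calculation of the time-split correlator
5) Passage to local operators
6) Nonfactorizable contributions: perturbation theory
7) Nonfactorizable contributions: condensates
8) The D and B meson widths
9) Summary and conclusions

## 2. General formulae

Let $h$ be the static quark, $q$ the massless valence quark, and $L,R=1\mp\gamma_5$. We consider two channels,
$$\Gamma\otimes\Gamma'=\gamma_\mu L\otimes\gamma^\mu L\quad(V),\qquad \Gamma\otimes\Gamma'=L\otimes R\quad(S),$$
and the operators
$$Q^8=(\bar h\Gamma T^aq)(\bar q\Gamma'T^ah),\qquad
P^8=-\tfrac12\big[(\bar h\Gamma T^a\,iv\!\cdot\!D\,q)(\bar q\Gamma'T^ah)+{\rm h.c.}\big].\tag{1}$$
The singlets $Q^1,P^1$ have no $T^a$. In the static limit the operators of [10] become $P_1=-P_V/M$ and $P_2=2P_S/M$. The only other dimension-seven operator with a leading-order coefficient is $m_q$ times a dimension-six operator treated in [6].

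Only valence contractions are kept, since the others cancel between isospin partners. Dividing matrix elements by $2M_H$, we write
$$\langle Q^1\rangle=F^2,\quad \langle P^1\rangle=\bar\Lambda F^2,\quad
\langle Q^8\rangle=F^2\beta^{(0)},\quad \langle P^8\rangle=\bar\Lambda F^2\beta^{(1)}.\tag{2}$$
Here $F^2=f_H^2M_H/2$ and $\bar\Lambda=M_H-M$. The singlet values follow from factorization and the equation of motion of $h$. They have no nonfactorizable $O(\alpha_s)$ correction, because ${\rm tr}\,T^a=0$.

The numbers $\beta^{(0)}_{V,S}$ are the usual $\tilde\epsilon_{1,2}$. The unknowns are $\beta^{(1)}_{V,S}$. Vacuum insertion means $\beta^{(1)}=0$, while the assumption of [1] means $\beta^{(1)}=\beta^{(0)}$.

From now on the metric is Euclidean, $v$ points along the time axis, and $-iv\cdot D\to D_0$. We abbreviate $(\bar h\Gamma Uq)(\bar qW\Gamma'h)$ by $Uq\otimes\bar qW$.

We use $\overline{\rm MS}$ in $d=4-2\epsilon$ dimensions with anticommuting $\gamma_5$. The evanescent operators are
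$$E_1=\gamma_\alpha\gamma_\mu q\otimes\bar q\gamma_\mu\gamma_\alpha-(4+b\epsilon)\,q\otimes\bar q,$$
$$E_2=\gamma_\nu\gamma_\mu q\otimes(D_\nu\bar q)\gamma_\mu\gamma_0-e\epsilon\,q\otimes D_0\bar q,\tag{3}$$
together with $E_2^\dagger$ and with $E_1$ carrying $D_0$ on either light field. The parameter $b$ is $a_1$ or $a_2$ of [4–6], and $e$ is new.

To see that $E_2$ vanishes at $d=4$, Fierz-transform it. The tensor $D_\nu\bar q\gamma_\rho q$ is then contracted with $\gamma_\nu\gamma_\rho$. By the Dirac equation its trace is zero, and its antisymmetric part has the duality opposite to that of $\gamma_{\nu\rho}=\frac12[\gamma_\nu,\gamma_\rho]$.

## 3. The correlator as an interaction of two currents

Take $j=\bar q\gamma_5h$ and define
$$K(\tau)=\int d^3x_1d^3x_2\,\big\langle j(x_2)\,(\bar h\Gamma T^aq)(\tau v)\,[\tau,0]^{ab}\,(\bar q\Gamma'T^bh)(0)\,j^\dagger(x_1)\big\rangle.\tag{4}$$
The times are $x_1^0=-t_1$ and $x_2^0=t_2>\tau>0$, and $[\tau,0]$ is an adjoint Wilson line. Since $v\cdot Dh=0$, each derivative in $\tau$ puts one $D_0$ on $q$. Treating the four-quark operator as a product of two currents goes back to [12].

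The lowest-order singlet correlator is $K_0(\tau)\propto t_1^{-3}(t_2-\tau)^{-3}$. It consists of two closed loops, on the segments $(-t_1,0)$ and $(\tau,t_2)$ of the time axis. In the octet correlator each loop must emit a gluon. At order $\alpha_s$ exactly one gluon therefore joins the two loops, and the adjoint line does not contribute.

Consider a loop on a segment $(a,a+t)$. Put $A=y-av$, $B=A-tv$ and $r=|\mathbf y|$. Dividing its one-gluon term by the free propagator gives the conserved, matrix-valued current
$$\mathcal J_\mu=\varrho\,\gamma_0A\!\!\!/\,\gamma_\mu B\!\!\!/+v_\mu\,\delta^3(\mathbf y)\,1_{a<y_0<a+t},\qquad \varrho=\frac{t^3}{2\pi^2A^4B^4}.\tag{5}$$
For the outgoing loop the free propagator is divided out on the other side, so that $\mathcal J\to\gamma_0\mathcal J\gamma_0$.

The colour factor relative to $K_0$ is $C_F/2N_c$. Hence
$$\frac{K}{K_0}=-8\pi^2\bar a\int d^4y\,d^4z\;\gamma_0\mathcal J_{2\mu}(y)\gamma_0\otimes\mathcal J_{1\mu}(z)\,D(y-z),\qquad \bar a=\frac{C_F}{N_c}\frac{\alpha_s}{4\pi},\tag{6}$$
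where $D(y)=1/4\pi^2y^2$.

Multiplying out the matrices gives $\mathcal J_\mu=s_\mu+\gamma_0\gamma_ie_{i\mu}+m_\mu$. Apart from the line term in $s_0$,
$$s_0=\varrho(A_0B_0-r^2),\qquad s_j=\varrho(A_0+B_0)y_j,\qquad m_0=0,\qquad m_j=\varrho\,t\,\gamma_{jk}y_k,$$
$$e_{i0}=\varrho(A_0+B_0)y_i,\qquad e_{ij}=\varrho(2y_iy_j-A\!\cdot\!B\,\delta_{ij}).\tag{7}$$
These are a scalar, a polar vector and an axial vector, so they do not interfere. The integral in (6) takes the form
$$M_s+M_E\,X+M_B\,\gamma_{jk}\otimes\gamma_{jk},\qquad X=\gamma_0\gamma_i\otimes\gamma_i\gamma_0.\tag{8}$$

Between left-handed light fields, $\gamma_{jk}\otimes\gamma_{jk}=2X$. Only structures without a spatial index couple to a pseudoscalar meson. Therefore
$$X=0\ \text{ in channel }S,\qquad X=3\ \text{ in channel }V,\tag{9}$$
the latter from the three terms with $\mu=i$.

## 4. Calculation of the time-split correlator

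The half-plane $(y_0,r)$ is a hyperbolic plane, and the conformal maps that preserve the time axis act on it as isometries. This is the standard geometry of a straight Wilson line [13].

Let $\theta$ be the angle that a segment subtends at $y$, and define
$$u=\cot\theta=\frac{A\cdot B}{rt},\qquad w=\sin^2\theta=\frac{r^2t^2}{A^2B^2},\qquad \langle f\rangle=\int\frac{dy_0\,dr}{r^2}f.$$
The four end points have one cross ratio:
$$x=\frac{\tau(t_1+t_2)}{(t_1+\tau)t_2},\qquad \chi=1-x,\qquad \kappa=\frac2\chi-1.\tag{10}$$
With $\nabla=(\partial_0,\partial_r)$, differentiation gives $r^2\nabla u_1\cdot\nabla u_2=u_1u_2-\kappa$.

**i) The scalar part.** Eq. (7) gives
$$4\pi r^2(s_0,s_r)=(\partial_r\varphi,-\partial_0\varphi),\qquad \varphi=(\theta-\sin\theta\cos\theta)/\pi.$$
The value $\varphi=1$ on the segment accounts for the line term. By Gauss's law the field is radial, with strength $\varphi/4\pi r^2$. Thus
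$$M_s=\langle\varphi_1\varphi_2\rangle/4\pi.\tag{11}$$

**ii) The spin part.** Send the first end point to $-\infty$. The current becomes $\gamma_{\mu\nu}B_\nu/2\pi^2B^4$, and its potential is $\gamma_{\mu\nu}B_\nu/8\pi^2B^2$. By conformal covariance, the potential for a general segment is $A^2B^2/4t^2$ times the current.

Eq. (7) also gives
$$e_{1,i\mu}e_{2,i\mu}=\varrho_1\varrho_2\,r^2\,t_1(t_2-\tau)\,(3u_1u_2-\kappa).$$
Consequently
$$M_B=\frac{\langle w_1w_2^2\rangle}{12\pi^3},\qquad M_E=\frac{\langle w_1w_2^2(3u_1u_2-\kappa)\rangle}{12\pi^3}.\tag{12}$$

**iii) The integrals.** The hyperbolic Laplacian acts on functions of $u$ as $\Delta=\partial_u(1+u^2)\partial_u$. It is the Casimir operator of the isometry group. Applied to either factor inside $\langle f(u_1)g(u_2)\rangle$, it therefore equals
$$\mathcal C=\partial_\kappa(\kappa^2-1)\partial_\kappa=\chi^2\partial_\chi\,x\,\partial_\chi,$$
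as in the Casimir method of [14]. We shall use $4w^2=(2-\Delta)w$ and $4uw^2=-\Delta(uw)$.

The integral $\langle w_1w_2\rangle$ is the one-loop box function [15] at collinear points:
$$\langle w_1w_2\rangle=-\frac\pi2\Big[\frac{\chi^2\ln\chi}{x}+\chi\ln x\Big].$$
Applying $(2-\mathcal C)/4$, we obtain
$$I\equiv\langle w_1w_2^2\rangle=\frac\pi8\Big[\frac{\chi^4\ln\chi}{x^2}+\frac{\chi^2}{x}-\chi(2+\chi)\ln x\Big].\tag{13}$$

Next, $\theta_1$ is harmonic. On the axis, $\varphi_2$ equals one on the second segment and zero elsewhere. Green's formula then gives
$$\langle w_1w_2^2(u_1u_2-\kappa)\rangle=\frac\pi2\int dy_0\,dr\,\nabla\theta_1\!\cdot\!\nabla\varphi_2
=-\frac\pi2\int_\tau^{t_2}\!dy_0\,\partial_r\theta_1\big|_{r=0}=\frac\pi2\ln x.\tag{14}$$

For the scalar part, integrate by parts and use (14) together with $\mathcal C\ln x=0$:
$$\mathcal C\langle\varphi_1\varphi_2\rangle=\frac4{\pi^2}\langle w_1^2w_2^2(\kappa-u_1u_2)\rangle
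=\frac{\kappa(2-\mathcal C)I+\mathcal C(\kappa I)}{\pi^2}=\frac2{\pi^2}\partial_\kappa\big[(\kappa^2-1)I\big].$$
Since $\varphi\sim\theta^3$ at small angles, $\langle\varphi_1\varphi_2\rangle$ falls faster than $1/\kappa$. This fixes both integration constants. In particular,
$$\partial_\kappa\langle\varphi_1\varphi_2\rangle=\frac{2I}{\pi^2}-\frac{3}{\pi(\kappa^2-1)}.\tag{15}$$

Integrating (15) and collecting (8)–(14), we arrive at the three-loop correlator for arbitrary $\tau$:
$$\boxed{\;K(\tau)=\bar a\,K_0(\tau)\,G(x),\qquad G=G_S-\frac X3\,H,\;}\tag{16}$$
$$G_S=(3+x)\ln x+4\,{\rm Li}_2(\chi)+2\ln\chi\ln x+\frac{\chi(1+x)}{x}\ln\chi,$$
$$H=\frac{\chi^3\ln\chi}{x^2}+\frac\chi x+x\ln x.$$
This result is finite and independent of the renormalization scheme. At small $x$,
$$G=3\ln x+\frac{2\pi^2}3-1-\frac X2+x\Big[\Big(3-\frac X3\Big)\ln x-\frac92+\frac{11X}{18}\Big]+O(x^2\ln x).\tag{17}$$

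## 5. Passage to local operators

In $d$ dimensions the small-$\tau$ expansion of $K$ has two parts. One is the Taylor series of bare local correlators. The other is proportional to $\tau^{2\epsilon}$ and comes from gluons travelling distances of order $\tau$. The renormalized local correlators follow by subtracting the finite part of the second from (16).

We need this short-distance part to first order in derivatives of the external fields $q(\tau v)$ and $\bar q(0)$, which obey the free Dirac equation. Write
$$D(z)=c\,|z|^{2\epsilon-2},\qquad c=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}},\qquad S=-\partial\!\!\!/\,D.$$
All the convolutions below follow from
$$\partial^2\big(Y_l|z|^p\big)=p(p+d-2+2l)\,Y_l|z|^{p-2},$$
valid for a harmonic polynomial $Y_l$ of degree $l$.

The source $\bar q(z)\gamma_\mu S(z)$ produces the potential
$$\Psi_\mu(z)=D(z)\Big[\frac12\bar q\gamma_\mu z\!\!\!/+\frac14(z\!\cdot\!\partial\bar q)\gamma_\mu z\!\!\!/-\frac{z^2}{4\epsilon}\partial_\mu\bar q\Big].\tag{18}$$
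Attaching it to the other light line requires
$$\int d^dz\,S(\tau v-z)\,z_\alpha D(z)=\frac{c\,\tau^{2\epsilon}}{8\epsilon}(\gamma_\alpha+2\epsilon\gamma_0v_\alpha),$$
$$\int d^dz\,S(\tau v-z)\,z_\nu z_\alpha D(z)=\frac{c\,\tau^{1+2\epsilon}}{12\epsilon}\Big(\gamma_\nu v_\alpha+\gamma_\alpha v_\nu+2\epsilon\gamma_0v_\nu v_\alpha-\frac{\delta_{\nu\alpha}}2\gamma_0\Big).\tag{19}$$

Two derivative structures appear, and we keep them in the following form:
$$Z=q\otimes\partial_0\bar q-\partial_0q\otimes\bar q,\qquad
Y=\gamma_0\gamma_iq\otimes\partial_i\bar q-\partial_iq\otimes\bar q\gamma_i\gamma_0.$$
Put $b'=b+2$ and drop the evanescent operators (3). In units of $c\,\tau^{2\epsilon}$, the contributions to the integral in (6) are:

- Heavy–heavy exchange:
$$-\frac1{2\epsilon(1-2\epsilon)}.$$
- The two heavy–light exchanges, from integrating (18) and its mirror image along the heavy lines:
$$-\frac1{2\epsilon}+\frac{1-\epsilon}{4\epsilon(1+2\epsilon)}\,\tau Z.$$
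- Light–light exchange, from (19):
$$\frac1{4\epsilon}+\frac{b'+2X}{16}+\tau\Big[\frac{b'+e+2X}{48}\,Z-\frac Y{12\epsilon}\Big].$$

Before the use of (3), the part of the last bracket with the derivative on $\bar q$ is
$$\frac1{48\epsilon}\Big[\gamma_\nu\gamma_\mu q\otimes\partial_\nu\bar q\gamma_\mu\gamma_0+\gamma_\alpha\gamma_\mu q\otimes\partial_0\bar q\gamma_\mu\gamma_\alpha+2\epsilon\,\gamma_0\gamma_\mu q\otimes\partial_0\bar q\gamma_\mu\gamma_0-4\gamma_0\gamma_\mu q\otimes\partial_\mu\bar q\Big].$$
The derivative on $q$ gives minus its mirror image.

The overall factor converting these terms to $G$ is $-2(\hat\mu\tau)^{2\epsilon}$, where $\hat\mu=\mu e^{\gamma_E}/2$. After the poles are subtracted, the structures can be evaluated on the four-dimensional free propagators:
$$Z=-3\ell,\qquad Y=-X\ell,\qquad \ell=\frac1{t_1}+\frac1{t_2}.\tag{20}$$
The finite short-distance part is then
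$$G_{\rm sd}=3\ln\hat\mu\tau+2-\frac X4-\frac{b'}8+\tau\ell\Big[\Big(3-\frac X3\Big)\ln\hat\mu\tau-\frac92+\frac X4+\frac{b'+e}8\Big].\tag{21}$$

Now insert $x=\tau\ell/(1+\tau/t_1)$ into (17). All terms with $\ln\tau$ cancel against (21). This is a check in both channels, since the two expressions were derived independently. With $\mathcal L=\ln(\hat\mu/\ell)$, the remainder is $G-G_{\rm sd}=R_0+\tau R'$, where
$$R_0=-3\mathcal L+\frac{2\pi^2}3-3-\frac X4+\frac{b'}8,\tag{22}$$
$$R'=-\frac3{t_1}+\ell\Big[-\Big(3-\frac X3\Big)\mathcal L+\frac{13X}{36}-\frac{b'+e}8\Big].\tag{23}$$
The Appendix rederives (23) for $X=0$ without time splitting.

The operator with $D_0$ on $q$ has the correlator $\bar aK_0(0)\,(3R_0/t_2+R')$. Its conjugate is obtained by $t_1\leftrightarrow t_2$. The lowest-order correlator of $P^1$ is $\frac32\ell K_0(0)$. The ratio of the $P^8$ and $P^1$ correlators is therefore $\bar aR_1$, with
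$$\boxed{\;R_1=-\Big(5-\frac{2X}9\Big)\mathcal L+\frac{2\pi^2}3-4-\frac X{108}+\frac{b+2-2e}{24}.\;}\tag{24}$$

## 6. Nonfactorizable contributions: perturbation theory

The sum rules use the double spectral density, defined by $K=\int d\omega_1d\omega_2\,\rho\,e^{-\omega_1t_1-\omega_2t_2}$. The function $t_1^{-m}t_2^{-n}\mathcal L$ has the density of $t_1^{-m}t_2^{-n}$ multiplied by
$$\mathcal L_{mn}=\ln\frac\mu{2\omega_>}+H_{m-1}+H_{n-1}+\int_0^{\omega_<}\frac{d\omega}\omega\Big[\Big(1-\frac\omega{\omega_1}\Big)^{m-1}\Big(1-\frac\omega{\omega_2}\Big)^{n-1}-1\Big].\tag{25}$$
Here $H_k$ are harmonic numbers, and $\omega_>$, $\omega_<$ are the larger and smaller of $\omega_{1,2}$. The formula follows by differentiating $t^{-m}\leftrightarrow\omega^{m-1}/\Gamma(m)$ with respect to $m$, and by writing $\ln(t_1+t_2)$ as a Laplace integral.

Put $\xi=\omega_</\omega_>$. The ratios of octet to singlet densities are $\bar aR_0$ and $\bar aR_1$, with the replacements
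$$\mathcal L\to\ln\frac\mu{2\omega_>}+\frac32-\frac{2\xi}3+\frac{\xi^2}{12}\qquad\text{in }R_0,\tag{26}$$
$$\mathcal L\to\ln\frac\mu{2\omega_>}+\frac{110+30\xi-15\xi^2+\xi^3}{60(1+\xi)}\qquad\text{in }R_1.\tag{27}$$

Eqs. (22) and (26) give
$$R_0=-\frac{29+X}4+\frac b8+\frac{2\pi^2}3-\frac32\ln\frac{\mu^2}{4\omega_1\omega_2}-\frac14(\xi^2-8\xi+6\ln\xi).$$
This is exactly Eq. (2.17) of [5], in both channels. Ref. [6] agrees in channel $S$. In channel $V$ it has $-7$ in place of $-8$, and it reports a typo in the earlier work. Its traces use a non-anticommuting $\gamma_5$. The difference equals a shift $b\to b+8$; with anticommuting $\gamma_5$ we find $-8$.

In the weight-function method of [4], the matrix element is the ratio of densities at $\omega_1=\omega_2=\bar\Lambda$. Eqs. (24) and (27) then yield
$$\beta^{(1)}_V=\bar a\Big[-\frac{13}3\ln\frac\mu{2\bar\Lambda}+\frac{2\pi^2}3-\frac{386}{45}+\frac{b+2-2e}{24}\Big],\tag{28}$$
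$$\beta^{(1)}_S=\bar a\Big[-5\ln\frac\mu{2\bar\Lambda}+\frac{2\pi^2}3-\frac{37}4+\frac{b+2-2e}{24}\Big].\tag{29}$$

The coefficients of the logarithms do not depend on the sum rule. For a real meson, rotational invariance and the equations of motion give the factorized values (20) with $3/t_i\to\bar\Lambda$. These coefficients, $13/3$ and $5$, differ from the dimension-six value $3$. The assumption $\beta^{(1)}=\beta^{(0)}$ therefore cannot hold at more than one scale.

Eq. (16) also fixes the logarithm for any number $n$ of time derivatives on $q$. In channel $V$, the full coefficient of $\ln x$ in $G$ is
$$3-2\ln\chi=3+2\ln\Big(1+\frac\tau{t_1}\Big)+2\ln\Big(1+\frac\tau{t_2-\tau}\Big).$$
At $\omega_1=\omega_2=\bar\Lambda$, each logarithm multiplies the density by $\int_0^1\frac{ds}s(1-s)^2(1-e^{-s\bar\Lambda\tau})$, and $K_0(\tau)$ supplies a factor $e^{\bar\Lambda\tau}$. Normalizing the $n$-th matrix element to $\bar\Lambda^nF^2$, we find in the sum rule
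$$\frac{d\beta_V^{(n)}}{d\ln\mu}=-\bar a\,(4H_{n+2}-3).\tag{30}$$

## 7. Nonfactorizable contributions: condensates

Through dimension five, the density for $Q^8$ vanishes in channel $S$. In channel $V$ it is [5]
$$\rho^{\rm cond}_Q=\frac1{64\pi^2}\Big[-\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle+m_0^2\langle\bar qq\rangle\big(\delta(\omega_1)+\delta(\omega_2)\big)\Big].\tag{31}$$
The normalization is such that the ground state contributes $F^4\beta^{(0)}\delta(\omega_1-\bar\Lambda)\delta(\omega_2-\bar\Lambda)$.

At this order the vacuum fields carry no energy from one loop to the other. The correlator thus depends on $\tau$ only through $t_2-\tau$, and a derivative multiplies the density by $\omega_2$. After symmetrization,
$$\rho_P^{\rm cond}=\tfrac12(\omega_1+\omega_2)\,\rho_Q^{\rm cond}.\tag{32}$$
Integrating both variables up to the continuum threshold $\omega_c$ gives
$$\beta_V^{(1),\rm cond}=\frac{-\omega_c^3\langle\frac{\alpha_s}\pi G^2\rangle+\omega_c^2m_0^2\langle\bar qq\rangle}{128\pi^2\bar\Lambda F^4}.\tag{33}$$

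## 8. The D and B meson widths

We take the following inputs:

- $\mu=1.5$ GeV, $\alpha_s=0.35$, $b=-8$, $e=0$;
- $\bar\Lambda=0.5$ GeV, $\omega_c=0.9$ GeV, $F^2=0.09\ {\rm GeV}^3$;
- $\langle\frac{\alpha_s}\pi G^2\rangle=0.012\ {\rm GeV}^4$ and $m_0^2\langle\bar qq\rangle=-0.016\ {\rm GeV}^5$.

To test the dependence on the form of the sum rule, we also integrate the perturbative densities over $0<\omega_{1,2}<\omega_c$. By (25), this replaces $\mathcal L$ by $\ln(\mu/2\omega_c)+73/60$ in $R_0$, and by $\ln(\mu/2\omega_c)+139/105$ in $R_1$.

| | Perturbative, $\omega_i=\bar\Lambda$ | Perturbative, integrated | Condensates |
|---|---|---|---|
| $\beta^{(0)}_V$ | $-0.023$ | $-0.013$ | $-0.008$ |
| $\beta^{(0)}_S$ | $-0.014$ | $-0.003$ | $0$ |
| $\beta^{(1)}_V$ | $-0.050$ | $-0.033$ | $-0.004$ |
| $\beta^{(1)}_S$ | $-0.061$ | $-0.042$ | $0$ |

Averaging the two perturbative columns and adding the condensates, we obtain
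$$\beta_V^{(1)}(1.5\ {\rm GeV})=-0.045\pm0.03,\qquad \beta_S^{(1)}(1.5\ {\rm GeV})=-0.05\pm0.03.\tag{34}$$
The error is an assigned one. It covers the spread in the table and allows for missing $O(\alpha_s^2)$ terms at the level quoted for dimension six in [5].

The corresponding contribution to a width is
$$\delta\Gamma=\frac{G_F^2|\lambda|^2M\bar\Lambda F^2}{6\pi}\big[-C_1^8\beta_V^{(1)}(M)+2C_2^8\beta_S^{(1)}(M)\big],\tag{35}$$
where $\lambda$ is the CKM factor and $C^8_{1,2}$ are the leading-order octet coefficients of [10,11].

**a) D mesons.** We use $M=1.59$ GeV, $|\lambda|^2=0.90$, and $F^2=0.042\ {\rm GeV}^3$ from the physical $f_D$. The prefactor in (35) is $0.33\ {\rm ps}^{-1}$. Ref. [10] gives $C_1^8=20.7$ for $D^+$ and $6.04$ for $D^0$, with negligible $C_2^8$. Hence
$$\delta\Gamma(D^+)=(0.3\pm0.2)\ {\rm ps}^{-1},\qquad \delta\Gamma(D^0)=(0.10\pm0.06)\ {\rm ps}^{-1}.\tag{36}$$
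The first is about a third of the measured width. It has the same sign as the NLO shift of $0.78\ {\rm ps}^{-1}$ found in [10], so it further offsets the excessive Pauli interference.

**b) B mesons.** We use $M=4.8$ GeV, $\alpha_s(M)=0.216$, $|\lambda|=0.042$, $F^2=0.095\ {\rm GeV}^3$ and $\tau(B^+)=1.638$ ps.

We evolve (34) to first order in $\int d\ln\mu\;\alpha_s/4\pi=0.029$. This gives $\beta_V^{(1)}(M)=-0.10$ and $\beta_S^{(1)}(M)=-0.12$. Ref. [11] gives $(C_1^8,C_2^8)=(15.4,\,0)$ for $B^+$ and $(4.94,\,0.145)$ for $B_d$. Therefore
$$\delta\frac{\tau(B^+)}{\tau(B_d)}=0.076\,\beta_V^{(1)}+0.002\,\beta_S^{(1)}=-0.008\pm0.003.\tag{37}$$
With the same inputs, the leading-order singlet term is $-0.005$. The experimental error on the ratio is $0.0034$ [11].

The errors in (36) and (37) reflect only that of (34). Adding these shifts to the NLO results of [10,11] also requires the finite one-loop matching of the QCD operators, in the scheme used there, onto (1) and (3). **We have not calculated this matching.**

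It amounts to a constant in the brackets of (28) and (29). Each unit of that constant changes $\delta\Gamma(D^+)$ by $0.08\ {\rm ps}^{-1}$ and the $B$ ratio by $0.0006$, so it could be comparable with the shifts. For this reason we do not quote new total lifetimes.

## 9. Summary and conclusions

**1)** The nonfactorizable three-loop correlator of two time-separated weak currents has the closed form (16), to all orders in the spectator energy.

**2)** Its expansion gives the octet dimension-seven correlator (24), the spectral density (27), and the matrix elements (28), (29) and (33). To our knowledge these are the first values beyond vacuum insertion and the estimate of [1]. The correlators are exact at $O(\alpha_s)$, while the hadronic numbers carry the usual duality assumption of sum rules.

**3)** At $1.5$ GeV, $\beta^{(1)}_V$ is nearly twice $\beta^{(0)}_V$. Its estimated effect on $\tau(B^+)/\tau(B_d)$ exceeds both the leading-order singlet dimension-seven term and the experimental error.

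**4)** A complete NLO prediction at order $1/M^4$ still needs the matching constant of sect. 8. It also needs the $1/M$ part of the dimension-six matrix elements, which lattice calculations with relativistic charm [8] already contain.

## Appendix

We check (23) in channel $S$ by working directly at $\tau=0$ in $d$ dimensions. Taking Dirac traces in $d$ dimensions corresponds to $b'=e=0$.

Gauss's law now gives
$$M_s=\frac1\Omega\int dy_0\,dr\,r^{2-d}\varphi_1\varphi_2,\qquad \varphi(u)=\int_u^\infty f,$$
where $\Omega$ is the area of $S^{d-2}$, and $f\propto(1+u^2)^{-d/2}$ has unit integral.

For touching segments, put $U=u_1+u_2>0$. Then
$$\frac{dy_0\,dr}{r^2}=\frac{du_1du_2}U,\qquad \partial_\tau\varphi_2=-\frac\ell U(1+u_2^2)f(u_2),$$
$$r=\frac U{\ell(1+u_2^2)}\Big[1+\frac{2u_2U}{\ell t_2(1+u_2^2)}+O(U^2)\Big].$$
Up to terms that vanish as $\epsilon\to0$,
$$R'_{\rm bare}=2\pi\ell\,[1+2\epsilon(\gamma_E-1)]\Big(\frac\mu\ell\Big)^{2\epsilon}\int_0^\infty dU\,U^{2\epsilon-2}\,C(U),$$
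$$C(U)=\int du\,\varphi(U-u)\,(1+u^2)^{1-2\epsilon}f(u)\Big[1+\frac{4\epsilon uU}{\ell t_2(1+u^2)}\Big].$$

The pole is controlled by
$$C'(0)=-\frac3{2\pi}\Big[1+\epsilon\Big(2-4\ln2-\frac2{\ell t_2}\Big)\Big].$$
At $d=4$, the Fourier transform of $-C'$ is $2(1+|k|)e^{-2|k|}$. By analytic continuation this gives
$$\int_0^\infty dU\,U^{\delta-2}C=-\frac3{2\pi}\Big(\frac1\delta+\ln2+\frac23\Big)+O(\delta).$$

Combining these results,
$$R'_{\rm bare}=\ell\Big(-\frac3{2\epsilon}-3\mathcal L-2\Big)+\frac3{t_2}.$$
The counterterm is $-Z/2\epsilon$, with the $d$-dimensional value $Z=-(3-2\epsilon)\ell$. Adding it leaves $R'=-3\ell\mathcal L-3/t_1$, in agreement with (23).
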